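\documentclass[12pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{\Large\bfseries Optimal cloning of stabilizer states: \\ the exact fidelity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $N\to M$ \emph{cloner} for a set of pure quantum states is a channel which receives $N$ copies of an unknown member of the set and approximates $M$ copies of it.
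For the \emph{stabilizer states} of $n$ qubits, it is known that a small constant error can be reached from $n+O(1)$ copies and cannot be reached from fewer than $\lfloor n/3\rfloor$, but the optimal cloners have not been identified.
We find an optimal cloner and its fidelity for all $n$ and all $M>N\geqslant 1$, and for qudits of every prime dimension $p$.
It follows that cloning with error $\delta\leqslant 1/2$ takes $n+\log_p(1/\delta)+O(1)$ copies, however many extra copies are requested.
\end{abstract}

\section{Introduction}

In 1998, Werner \cite{Werner} found the best way to copy an arbitrary pure state.
In dimension $d$, the optimal fidelity with which $N$ copies can be turned into $M$ copies is $\binom{N+d-1}{N}/\binom{M+d-1}{M}$, so that constant fidelity on $n$ qubits needs exponentially many copies.
Far fewer suffice when the state is promised to be a \emph{stabilizer state}.
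Let $p$ be a prime and let $n\geqslant 1$.
A stabilizer state of $n$ qudits is a joint eigenstate in $(\mathbb{C}^p)^{\otimes n}$ of a maximal commuting set of Pauli operators.
Let $X$ be the set of these states, each represented by a unit vector.
For $M>N\geqslant 1$, the \emph{optimal cloning fidelity} is
\begin{equation*}
	F(N,M)=\max_{\Phi}\,\min_{x\in X}\ \bra{x^{\otimes M}}\,\Phi\bigl(\ket{x}\bra{x}^{\otimes N}\bigr)\,\ket{x^{\otimes M}},
\end{equation*}
where $\Phi$ runs over all quantum channels from $N$ registers to $M$ registers.

The following is known for qubits.
Bansal, Caro, and Mahajan \cite{BCM} proved that producing one extra copy from fewer than $\lfloor n/3\rfloor$ copies incurs a constant error in trace distance.
To our knowledge, this is the best lower bound so far.
In the other direction, Chang, Caro, Larocca, and West \cite{CCLW} showed that $n+O(1)$ copies suffice to identify the state, and therefore to clone it.
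Hayashi and Lu \cite{HL} computed the spectrum of the Gram matrix of the vectors $x^{\otimes N}$ $(x\in X)$, and from it the optimal probability of identification.
Herasymenko, Lin, Verduyn Lunel, and Grinko \cite{HLVG} obtained optimal cloners for several structured families, and they name the stabilizer states as a family for which this problem remains open.

We solve this problem by determining $F(N,M)$, together with an optimal channel, for all $p,n,N$, and $M$.
One consequence is that the lower bound $\lfloor n/3\rfloor$ improves to $n-O(1)$.
Thus the numbers of copies needed for cloning and for learning differ only by an additive constant.
Another is that, for qubits,
\begin{equation*}
	F(N,N+3)=F(N,N+4), \qquad F(N,N+5)=\dots=F(N,N+8)
\end{equation*}
for all $n$ and $N$, so some extra copies cost nothing.

Our method is to place the Gram matrix of the $x^{\otimes k}$ inside a commutative matrix algebra, one for each $k\geqslant 1$, and to compare the algebras for $k=N$ and $k=M-N$.
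Their eigenvalues are the coefficients of certain products of linear polynomials, which we treat in Section \ref{sec: P}.
The algebras are introduced in Section \ref{sec: A}.
For most $k$ they are governed by a single three-term recurrence.
For the other $k$ the Pauli group acts through an abelian quotient, and each non-trivial character of this quotient yields a copy of the invariant part for $n-1$ qudits.
The analogous reduction for the lattice of subspaces appears in Srinivasan \cite{Srinivasan} and in Tanaka and Wang \cite{TW}.
In both cases the eigenspaces are linearly ordered, and Proposition \ref{monotonicity} shows that passing from one algebra to another respects the order.
In Section \ref{sec: F}, this tells us which eigenvalue of a dual certificate is the largest, and the resulting upper bound on $F(N,M)$ is attained by an explicit isometry.
The main results are Theorems \ref{exact fidelity} and \ref{threshold}.

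We use the following notation in all sections:
\begin{equation*}
	[j]=\frac{p^j-1}{p-1}, \qquad \gauss{\nu}{j}=\prod_{i=1}^{j}\frac{[\nu-j+i]}{[i]} \qquad (0\leqslant j\leqslant\nu),
\end{equation*}
and $\gauss{\nu}{j}=0$ for other $j$.
The symbol $\tau$ stands for the trace divided by the dimension of the underlying space.
Inner products are antilinear in the first argument.

\section{The polynomials \texorpdfstring{$P_{a,b}$}{P(a,b)}}
\label{sec: P}

Let $\alpha,\beta>0$ and $\rho=\alpha/\beta$.
For integers $a,b\geqslant 0$, let
\begin{gather}
	P_{a,b}(z)=P_{a,b}(z;\alpha,\beta)=\prod_{i=0}^{a-1}(1-\beta p^iz)\prod_{i=0}^{b-1}(1+\alpha p^iz), \label{P} \\
	w_{a,b}=\gauss{a+b}{a}\,\frac{p^a+\rho p^b}{(1+\rho)\prod_{i=1}^{a}(1+\rho^{-1}p^i)\prod_{i=1}^{b}(1+\rho p^i)}. \label{w}
\end{gather}
Let $\Lambda(\nu)$ be the set of pairs $(a,b)$ with $a+b=\nu$.
For $\lambda=(a,b)$, we write $P_{\lambda,j}$ for the coefficient of $z^j$ in $P_{\lambda}$, and we set
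\begin{equation*}
	\theta_{\lambda}=P_{\lambda,1}=\alpha[b]-\beta[a].
\end{equation*}
The following observation will be used repeatedly:
\begin{equation}\label{convexity}
	\parbox{0.8\textwidth}{if $-\beta p^a\leqslant\gamma\leqslant\alpha p^b$, then $(1+\gamma z)P_{a,b}$ is a convex combination of $P_{a,b+1}$ and $P_{a+1,b}$.}
\end{equation}

The first lemma is essentially the known computation of the spectra of the dual polar graphs by dual $q$-Krawtchouk polynomials; cf.~\cite{Stanton} and \cite[Section 9.4]{BCN}.
We include a proof, since our matrices have complex entries.

\begin{lemma}\label{recurrence lemma}
Let $A_0=I,A_1,\dots,A_{\nu}$ be non-zero Hermitian operators on a finite-dimensional Hilbert space with $\tau(A_iA_j)=0$ for $i\ne j$.
Suppose that
\begin{equation}\label{recurrence}
	A_1A_j=\alpha\beta\bigl([\nu]-[j-1]\bigr)A_{j-1}+(\alpha-\beta)[j]A_j+[j+1]A_{j+1}
\end{equation}
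for $0\leqslant j\leqslant\nu$, where $A_{-1}=A_{\nu+1}=0$.
Then we have the following.
\begin{enumerate}
\item[(i)] There are mutually orthogonal projections $E_{\lambda}$ $(\lambda\in\Lambda(\nu))$ such that $A_j=\sum_{\lambda}P_{\lambda,j}E_{\lambda}$ for all $j$, and $\tau(E_{\lambda})=w_{\lambda}$.
\item[(ii)] The $P_{\lambda}$ $(\lambda\in\Lambda(\nu))$ form a basis of the polynomials of degree at most $\nu$.
The coefficient of $P_{\lambda}$ in $C=\sum_jC_jz^j$ is
\begin{equation*}
	w_{\lambda}\sum_{j=0}^{\nu}\frac{C_jP_{\lambda,j}}{\kappa_{\nu,j}}, \qquad \text{where} \quad \kappa_{\nu,j}=\gauss{\nu}{j}p^{\binom{j}{2}}(\alpha\beta)^j.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By \eqref{recurrence}, the $A_j$ form a basis of the algebra generated by $A_1$.
For $\lambda=(a,b)\in\Lambda(\nu)$, we have
\begin{equation*}
	(1-\beta z)(1+\alpha z)P_{\lambda}(pz)=(1-\beta p^az)(1+\alpha p^bz)P_{\lambda}(z).
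\end{equation*}
Comparing the coefficients of $z^{j+1}$ and dividing by $p-1$ gives \eqref{recurrence} with each $A_i$ replaced by $P_{\lambda,i}$.
Hence $A_j\mapsto P_{\lambda,j}$ is a character of the algebra.
The $\theta_{\lambda}$ are distinct, so these are all of its $\nu+1$ characters.
Let the $E_{\lambda}$ be the corresponding spectral projections of $A_1$.
The matrix $(P_{\lambda,j})$ changes one basis of the algebra into another, so the $P_{\lambda}$ are linearly independent.

Since $\tau(A_j)=0$ for $j>0$, we have $\sum_{\lambda}\tau(E_{\lambda})P_{\lambda}=1$.
It remains to show that $\sum_{\lambda\in\Lambda(\nu)}w_{\lambda}P_{\lambda}=1$.
We use induction on $\nu$, starting from $w_{0,0}=1$.
Since
\begin{equation*}
	(p^a+\rho p^b)P_{a,b}=p^aP_{a,b+1}+\rho p^bP_{a+1,b},
\end{equation*}
the inductive step amounts, after clearing the denominator in \eqref{w}, to
\begin{equation*}
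	\gauss{\nu-1}{a}p^a(1+\rho p^b)+\gauss{\nu-1}{a-1}\rho p^b(1+\rho^{-1}p^a)=\gauss{\nu}{a}(p^a+\rho p^b)
\end{equation*}
for $a+b=\nu$.
This follows from the two Pascal rules for $\gauss{\nu}{a}$.

(ii): Evaluating $\tau(A_{j-1}A_1A_j)$ in two ways, we find
\begin{equation*}
	[j]\,\tau(A_j^2)=\alpha\beta p^{j-1}[\nu-j+1]\,\tau(A_{j-1}^2),
\end{equation*}
so that $\tau(A_j^2)=\kappa_{\nu,j}$.
Hence $E_{\lambda}=w_{\lambda}\sum_jP_{\lambda,j}A_j/\kappa_{\nu,j}$.
Applying the character indexed by $\lambda'$ proves the formula for $C=P_{\lambda'}$, and the general case follows by linearity.
\end{proof}

Let $L$ be a real linear functional on the real polynomials of degree at most $n$.
We say that $L$ is \emph{decreasing at} $(\alpha,\beta)$ if $L\bigl(P_{a,n-a}(z;\alpha,\beta)\bigr)$ is a non-increasing function of $a\in\{0,1,\dots,n\}$.

\begin{lemma}\label{descent}
If $L$ is decreasing at $(\alpha,\beta)$, then it is decreasing at $(\alpha p^{-i},\beta p^{-i'})$ for all integers $i,i'\geqslant 0$.
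\end{lemma}

\begin{proof}
Write $L_a=L(P_{a,n-a}(z;\alpha,\beta))$, and set $L_{-1}=L_0$ and $L_{n+1}=L_n$.
Let $a+b=n$.
We have $P_{a,b}(z;\alpha/p,\beta)=(1+\alpha z/p)P_{a,b-1}(z;\alpha,\beta)$ if $b>0$, and $P_{n,0}$ does not involve $\alpha$.
By \eqref{convexity}, the value of $L$ at $P_{a,b}(z;\alpha/p,\beta)$ lies in $[L_{a+1},L_a]$.
In the same way, its value at $P_{a,b}(z;\alpha,\beta/p)$ lies in $[L_a,L_{a-1}]$.
Thus $L$ is decreasing at $(\alpha/p,\beta)$ and at $(\alpha,\beta/p)$, and we iterate.
\end{proof}

\begin{lemma}\label{splitting}
Let $a+b=n$.
Then $P_{a,b}(z/p)-p^{-n}P_{a,b}(z)$ is $1-p^{-n}$ times a convex combination of those of $P_{a-1,b}$ and $P_{a,b-1}$ which are defined.
\end{lemma}

\begin{proof}
If $a=0$ then the difference equals $(1-p^{-n})P_{0,n-1}$, and if $b=0$ then it equals $(1-p^{-n})P_{n-1,0}$.
Otherwise it is $P_{a-1,b-1}$ multiplied by
\begin{equation*}
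	(1-\beta z/p)(1+\alpha z/p)-p^{-n}(1-\beta p^{a-1}z)(1+\alpha p^{b-1}z)=(1-p^{-n})(1+\gamma z),
\end{equation*}
where
\begin{equation*}
	\gamma=\frac{\alpha(1-p^{-a})-\beta(1-p^{-b})}{p(1-p^{-n})}\in[-\beta/p,\alpha/p].
\end{equation*}
Now apply \eqref{convexity}.
\end{proof}

\section{The matrices \texorpdfstring{$A_j^{(k)}$}{A(j,k)}}
\label{sec: A}

Let $\zeta=\exp(2\pi\mathrm{i}/p)$.
Let $D=p$ if $p$ is odd, and let $D=4$ if $p=2$.
The \emph{Pauli group} $\mathcal{G}$ consists of the operators $c\,\mathsf{X}^{\mathbf{a}}\mathsf{Z}^{\mathbf{b}}$ with $c^D=1$ and $\mathbf{a},\mathbf{b}\in\mathbb{F}_p^n$, where $\mathsf{X}^{\mathbf{a}}\ket{\mathbf{v}}=\ket{\mathbf{v}+\mathbf{a}}$ and $\mathsf{Z}^{\mathbf{b}}\ket{\mathbf{v}}=\zeta^{\mathbf{b}\cdot\mathbf{v}}\ket{\mathbf{v}}$.
Their eigenvalues are $D$-th roots of unity.
The \emph{Clifford group} is the normalizer of $\mathcal{G}$ in the unitary group.

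Let $S$ be a $j$-dimensional subspace of $\mathbb{F}_p^n$ with linear coordinates $t_1,\dots,t_j$.
For odd $p$, a \emph{quadratic phase} on $S$ is a function $\zeta^{Q(t)}$, where $Q$ is a polynomial of degree at most two with $Q(0)=0$.
For $p=2$, it is a function $\mathrm{i}^{\sum_lc_lt_l}(-1)^{\sum_{l<l'}c_{ll'}t_lt_{l'}}$ with integers $c_l,c_{ll'}$ and $t_l\in\{0,1\}$.
This notion does not depend on the coordinates.
The quadratic phases on $S$ form a group of order $p^{j(j+3)/2}$, and they restrict to quadratic phases on subspaces.
For a quadratic phase $f$ on $S$, let
\begin{equation*}
	\ket{S,f}=p^{-j/2}\sum_{\mathbf{v}\in S}f(\mathbf{v})\ket{\mathbf{v}}.
\end{equation*}
We recall two standard facts; see \cite{DD,Gross,HDD}.
\begin{itemize}
\item Up to phases, the stabilizer states are precisely the vectors $\mathsf{X}^{\mathbf{a}}\ket{S,f}$.
\item The Clifford group is transitive on $X$, and also on the non-scalar Pauli operators modulo scalars.
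It contains the operators $\ket{\mathbf{v}}\mapsto f(\mathbf{v})\ket{g\mathbf{v}}$, where $g\in\mathrm{GL}_n(\mathbb{F}_p)$ and $f$ is a quadratic phase on $\mathbb{F}_p^n$.
\end{itemize}
We say that $x,y\in X$ are at \emph{distance} $j$ if $|\ip{x}{y}|^2=p^{-j}$.
The states at distance $j$ from $\ket{\mathbf{0}}$ are the $\ket{S,f}$ with $\dim S=j$.
Hence every non-orthogonal pair has a distance in $\{0,1,\dots,n\}$, and the number of states at distance $j$ from a given one is (cf.~\cite{KG})
\begin{equation*}
	v_j=\gauss{n}{j}p^{\binom{j}{2}+2j}.
\end{equation*}

Let $k\geqslant 1$.
For $0\leqslant j\leqslant n$, let $A_j=A_j^{(k)}$ be the Hermitian matrix indexed by $X$ with entries
\begin{equation*}
	A_j(x,y)=\begin{cases} \bigl(\ip{x}{y}/|\ip{x}{y}|\bigr)^k & \text{if $x$ and $y$ are at distance $j$}, \\ 0 & \text{otherwise}, \end{cases}
\end{equation*}
and let $A^{(k)}(z)=\sum_jA_j^{(k)}z^j$.
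Then $A^{(k)}(p^{-k/2})$ is the Gram matrix of the $x^{\otimes k}$.
The definition of $A_j(x,y)$ makes sense for arbitrary unit vectors representing the states.
Read in this way, every polynomial $K$ in the $A_j$ satisfies
\begin{equation}\label{covariance}
	K(cx,c'y)=(c'/c)^kK(x,y), \qquad K(Ux,Uy)=K(x,y)
\end{equation}
for all scalars $c,c'$ of modulus one and all Clifford operators $U$.
We call $k$ \emph{exceptional} if $D$ divides $k$, and \emph{ordinary} otherwise.

\begin{lemma}\label{symmetry}
Let $K$ satisfy \eqref{covariance}.
Then $K$ is a constant multiple of $A_j$ on the pairs at distance $j$.
If $k$ is ordinary, then $K$ vanishes on the orthogonal pairs.
\end{lemma}

\begin{proof}
Up to phases, a Clifford operator takes any pair at distance $j$ to $\ket{\mathbf{0}}$ and $\ket{S,1}$, where $S$ is a fixed $j$-dimensional subspace.
This gives the first statement.
For the second, we may assume that $x=\ket{\mathbf{0}}$ and $y=\mathsf{X}^{\mathbf{a}}\ket{S,f}$ with $\mathbf{a}\notin S$.
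Choose linear coordinates on $\mathbb{F}_p^n$ with $t_1=1$ on $\mathbf{a}+S$.
The quadratic phase $\zeta^{t_1}$ (or $\mathrm{i}^{t_1}$ if $p=2$) defines a Clifford operator which fixes $x$ and multiplies $y$ by a primitive $D$-th root of unity $c$.
Hence $K(x,y)=c^kK(x,y)$.
\end{proof}

Consider the $p^2$ quadratic phases $f$ on $\mathbb{F}_p$.
The sum $\sum_tf(t)$ equals $p$ for $f=1$, vanishes for the $p-1$ non-trivial additive characters, and has modulus $\sqrt{p}$ for the remaining $p^2-p$ phases.
Let $\sigma_k$ be the sum of $\bigl(p^{-1/2}\sum_tf(t)\bigr)^k$ over these remaining $f$.
For $p=2$, we have
\begin{equation*}
	\sigma_k=2\cos(\pi k/4).
\end{equation*}
For odd $p$, let $\eta$ be the Legendre symbol and let $\xi=p^{-1/2}\sum_t\zeta^{t^2}$, so that $\xi^2=\eta(-1)$.
Completing the square gives $\sigma_k=\xi^k\sum_{c\ne 0}\eta(c)^k\sum_{c'}\zeta^{-kc'^2/(4c)}$, and hence
\begin{equation*}
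	\sigma_k=\begin{cases} \eta\bigl((-1)^{(k-1)/2}k\bigr)(p-1)\sqrt{p} & \text{if $k$ is odd and ordinary}, \\ \eta(-1)^{k/2}\,p(p-1) & \text{if $k$ is even and exceptional}, \\ 0 & \text{otherwise}. \end{cases}
\end{equation*}
Define $\alpha_k,\beta_k>0$ by
\begin{equation*}
	\alpha_k-\beta_k=\sigma_k, \qquad \alpha_k\beta_k=\begin{cases} p^2 & \text{if $k$ is ordinary}, \\ p^3 & \text{if $k$ is exceptional}. \end{cases}
\end{equation*}
For every $p$, the two numbers are as follows, their order being decided by the sign of $\sigma_k$:
\begin{equation}\label{table}
	\begin{array}{c|cc}
	& k \text{ odd} & k \text{ even} \\ \hline
	k \text{ ordinary} & p^{3/2},\ p^{1/2} & p,\ p \\
	k \text{ exceptional} & p^{3/2},\ p^{3/2} & p^2,\ p
	\end{array}
\end{equation}
In particular, $\log_p\alpha_k$ and $\log_p\beta_k$ belong to $k/2+\mathbb{Z}$, and $\alpha_1=p^{3/2}$.

\begin{lemma}\label{local count}
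For every $k$ and $0\leqslant j\leqslant n$, the identity
\begin{equation*}
	A_1A_j=p^2\bigl([n]-[j-1]\bigr)A_{j-1}+\sigma_k[j]A_j+[j+1]A_{j+1}
\end{equation*}
holds on the non-orthogonal pairs, where $A_{-1}=A_{n+1}=0$.
\end{lemma}

\begin{proof}
By \eqref{covariance}, we may take $x=\ket{\mathbf{0}}$ and $y=\ket{S,f}$.
Let $i=\dim S$.
Then $(A_1A_j)(x,y)$ is the sum of $A_j(y',y)$ over the states $y'=\ket{\ell,f'}$ with $\dim\ell=1$, and
\begin{equation*}
	\ip{y'}{y}=p^{-(i+1)/2}\sum_{\mathbf{v}\in\ell\cap S}\overline{f'(\mathbf{v})}f(\mathbf{v}).
\end{equation*}
For each of the $[n]-[i]$ lines $\ell\not\subset S$, all $p^2$ choices of $f'$ give $\ip{y'}{y}=p^{-(i+1)/2}$.
For each of the $[i]$ lines $\ell\subset S$, the function $\overline{f'}f$ runs over all quadratic phases on $\ell$.
So one choice gives $\ip{y'}{y}=p^{-(i-1)/2}$, another $p-1$ choices give $0$, and the rest are at distance $i$ from $y$ and contribute $\sigma_k$ in total.
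Thus $(A_1A_j)(x,y)$ equals $p^2([n]-[i])$, $\sigma_k[i]$, $[i]$ for $j=i+1,i,i-1$, respectively, and is zero for other $j$.
\end{proof}

Let $\Lambda_k=\Lambda(n)$ if $k$ is ordinary, and let $\Lambda_k=\Lambda(n)\sqcup\Lambda(n-1)$ if $k$ is exceptional.
We order $\Lambda_k$ by increasing $a-b$.
In the exceptional case the order is
\begin{equation*}
	(0,n),\ (0,n-1),\ (1,n-1),\ (1,n-2),\ \dots,\ (n,0).
\end{equation*}
In both cases $a$ is non-decreasing and $b$ is non-increasing along $\Lambda_k$.
For $\lambda\in\Lambda_k$, let $P_{\lambda}^{(k)}$ and $w_{\lambda}$ be given by \eqref{P} and \eqref{w} with $(\alpha,\beta)=(\alpha_k,\beta_k)$, and let
\begin{equation}\label{omega}
	\omega_{\lambda}^{(k)}=\begin{cases} w_{\lambda} & \text{if $k$ is ordinary}, \\ p^{-n}w_{\lambda} & \text{if $k$ is exceptional and $\lambda\in\Lambda(n)$}, \\ (1-p^{-n})w_{\lambda} & \text{if $k$ is exceptional and $\lambda\in\Lambda(n-1)$}. \end{cases}
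\end{equation}
For $p=2$ and $z=2^{-k/2}$, the next theorem describes the Gram spectrum found in \cite{HL}.
We need it for all $z$.

\begin{theorem}\label{spectrum}
There are mutually orthogonal projections $E_{\lambda}^{(k)}$ $(\lambda\in\Lambda_k)$ on $\mathbb{C}^X$, with sum $I$, such that
\begin{equation}\label{spectral decomposition}
	A^{(k)}(z)=\sum_{\lambda\in\Lambda_k}P_{\lambda}^{(k)}(z)E_{\lambda}^{(k)}.
\end{equation}
If $x$ and $y$ are at distance $j$, then
\begin{equation}\label{entries}
	E_{\lambda}^{(k)}(x,y)=\omega_{\lambda}^{(k)}\,\frac{P_{\lambda,j}^{(k)}}{v_j}\,A_j^{(k)}(x,y).
\end{equation}
In particular, all diagonal entries of $E_{\lambda}^{(k)}$ equal $\omega_{\lambda}^{(k)}$.
\end{theorem}

\begin{proof}
We omit the superscripts.
We first prove \eqref{spectral decomposition} with $\tau(E_{\lambda})=\omega_{\lambda}$.
If $k$ is ordinary, then Lemmas \ref{symmetry} and \ref{local count} give \eqref{recurrence} with $\nu=n$, and Lemma \ref{recurrence lemma} applies.

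Suppose that $k$ is exceptional.
Regard $\mathbb{C}^X$ as the space of functions $\varphi$ on the unit vectors representing stabilizer states such that $\varphi(cx)=c^{-k}\varphi(x)$.
The Clifford group acts unitarily on this space and commutes with the $A_j$.
The scalars in $\mathcal{G}$ act trivially, so $\mathcal{G}$ acts through its abelian quotient $\mathbb{F}_p^{2n}$.
Let $\mathbb{C}^X=\bigoplus_{\chi}V_{\chi}$ be the decomposition according to the characters of this quotient.

Consider the trivial character.
Let $\tilde{A}_j$ be the product of $A_j$ and the projection onto $V_1$, so that
\begin{equation*}
	\tilde{A}_j(x,y)=\frac{1}{|\mathcal{G}|}\sum_{g\in\mathcal{G}}A_j(x,gy).
\end{equation*}
This satisfies \eqref{covariance}, and it is unchanged when an element of $\mathcal{G}$ is applied to either argument.
Let $x=\ket{\mathbf{0}}$ and $y=\ket{S,f}$ with $\dim S=i$, and let $g=c\,\mathsf{X}^{\mathbf{a}}\mathsf{Z}^{\mathbf{b}}$.
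If $\mathbf{a}\in S$, then $\ip{x}{gy}$ is $p^{-i/2}$ times a $D$-th root of unity, and otherwise it is zero.
Hence $\tilde{A}_j=p^{j-n}A_j$ on the non-orthogonal pairs.
Every pair becomes non-orthogonal after a suitable element of $\mathcal{G}$ is applied to its second member.
Therefore the $\tilde{A}_j$ are non-zero and have disjoint supports, and $\dim V_1=p^{-n}|X|$.
For the same reason, it is enough to compute $A_1\tilde{A}_j$ at the above pair $(x,y)$.

We repeat the count in the proof of Lemma \ref{local count}.
The only new contributions come from the $p-1$ states $\ket{\ell,f'}$ orthogonal to $y$, for each line $\ell\subset S$.
These are images of $\ket{\ell,f|_{\ell}}$ under operators $\mathsf{Z}^{\mathbf{b}}$, so each contributes as much as $\ket{\ell,f|_{\ell}}$ does.
It follows that $(A_1\tilde{A}_j)(x,y)$ equals
\begin{equation*}
	p^2([n]-[i])\,p^{i+1-n}, \qquad \sigma_k[i]\,p^{i-n}, \qquad p[i]\,p^{i-1-n}
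\end{equation*}
for $j=i+1,i,i-1$, respectively, and is zero for other $j$.
Since $\tilde{A}_i(x,y)=p^{i-n}$, the restrictions of the $A_j$ to $V_1$ satisfy \eqref{recurrence} with $\nu=n$, $\alpha\beta=p^3$, and $\alpha-\beta=\sigma_k$.

Next, let $\chi\ne 1$.
The Clifford group is transitive on the non-trivial characters, so we may assume that $\chi(g)=\zeta^{a_n}$ for $g=c\,\mathsf{X}^{\mathbf{a}}\mathsf{Z}^{\mathbf{b}}$.
If $\varphi\in V_{\chi}$ and $\varphi(y)\ne 0$, then $\chi$ is trivial on every element of $\mathcal{G}$ having $y$ as an eigenvector.
These elements form a maximal commuting set, and they all commute with the operator $\mathsf{Z}$ on the last qudit.
Hence $y=y'\otimes\ket{t}$, where $y'$ is a stabilizer state of $n-1$ qudits and $t\in\mathbb{F}_p$.
The values of $\varphi$ for $t=0$ determine the others through $\chi$.
Thus $\varphi\mapsto\varphi(\,\cdot\otimes\ket{0})$ identifies $V_{\chi}$ with the space $V_1$ for $n-1$ qudits.
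This identification commutes with the $A_j$, because states with different values of $t$ are orthogonal.
(For $n=1$, the space $V_{\chi}$ is one-dimensional and $A_1$ vanishes on it.)
Applying Lemma \ref{recurrence lemma} with $\nu=n$ to $V_1$, and with $\nu=n-1$ to the other $V_{\chi}$, we obtain \eqref{spectral decomposition} with $\tau(E_{\lambda})=\omega_{\lambda}$.

In both cases $\theta_{\lambda}$ is strictly decreasing along $\Lambda_k$, so $E_{\lambda}$ is a polynomial in $A_1$.
By Lemma \ref{symmetry}, it is a constant multiple of $A_j$ on the pairs at distance $j$.
The constant is $\tau(E_{\lambda}A_j)/v_j=\omega_{\lambda}P_{\lambda,j}/v_j$, which proves \eqref{entries}.
\end{proof}

We now compare two values of $k$.

\begin{proposition}\label{monotonicity}
Let $N,m\geqslant 1$ and $M=N+m$.
Let $\phi$ be a non-increasing real function on $\Lambda_N$.
For a polynomial $C=\sum_{j=0}^nC_jz^j$, let
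\begin{equation*}
	L(C)=\sum_{\lambda\in\Lambda_N}\phi(\lambda)\,\omega_{\lambda}^{(N)}\sum_{j=0}^n\frac{C_jP_{\lambda,j}^{(N)}}{v_j}.
\end{equation*}
Then the maximum of $L\bigl(P_{\mu}^{(m)}(p^{-M/2}z)\bigr)$ over $\mu\in\Lambda_m$ is attained at $\mu=(0,n)$.
\end{proposition}

\begin{proof}
Write $P_{\lambda}=P_{\lambda}^{(N)}$.
If $N$ is ordinary, then $v_j=\kappa_{n,j}$, and Lemma \ref{recurrence lemma}\,(ii) gives $L(P_{\lambda})=\phi(\lambda)$.
So $L$ is decreasing at $(\alpha_*,\beta_*):=(\alpha_N,\beta_N)$.

If $N$ is exceptional, then
\begin{equation*}
	\kappa_{n,j}=p^jv_j, \qquad \kappa_{n-1,j}=\frac{p^n-p^j}{p^n-1}\,v_j.
\end{equation*}
By \eqref{omega} and Lemma \ref{recurrence lemma}\,(ii), the factor multiplying $\phi(\lambda)$ in $L(C)$ is then the coefficient of $P_{\lambda}$ in $p^{-n}C(pz)$ if $\lambda\in\Lambda(n)$, and in $C(z)-p^{-n}C(pz)$ if $\lambda\in\Lambda(n-1)$.
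Take $C(z)=P_{a,b}(z/p)$ with $a+b=n$.
By Lemma \ref{splitting}, $L(C)$ is an average of the values of $\phi$ at $(a,b)$ and its neighbors in $\Lambda_N$.
The upper neighbor of $(a,b)$ is the lower neighbor of $(a+1,b-1)$.
So $L$ is decreasing at $(\alpha_*,\beta_*):=(\alpha_N/p,\beta_N/p)$.

Now $P_{\mu}^{(m)}(p^{-M/2}z)=P_{\mu}(z;\alpha',\beta')$, where $\alpha'=\alpha_mp^{-M/2}$ and $\beta'=\beta_mp^{-M/2}$.
By \eqref{table}, both $\alpha'/\alpha_*$ and $\beta'/\beta_*$ are integer powers of $p$.
We check that they are at most one.
If $N$ is ordinary, then $\alpha_*,\beta_*\geqslant p^{1/2}\geqslant\alpha',\beta'$; this is clear for $M\geqslant 3$, and for $M=2$ we have $m=1$ and $\alpha_1,\beta_1\leqslant p^{3/2}$.
If $N$ is exceptional, then $M\geqslant 4$, and hence $\alpha_*,\beta_*\geqslant 1\geqslant\alpha',\beta'$.
By Lemma \ref{descent}, $L$ is decreasing at $(\alpha',\beta')$.
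This settles the case $\mu\in\Lambda(n)$.
For $\mu\in\Lambda(n-1)$, apply \eqref{convexity} with $\gamma=0$.
\end{proof}

\section{The optimal fidelity \texorpdfstring{$F=F(N,M)$}{F=F(N,M)}}
\label{sec: F}

Fix $M>N\geqslant 1$, and let $m=M-N$.
From now on, symbols without a superscript refer to $k=N$.
Let
\begin{equation}\label{s}
	s=s(m)=\frac{m}{2}+2-\log_p\alpha_m.
\end{equation}
By \eqref{table}, this is a positive integer, and $s(1)=1$.
For qubits, we have $s(m+8)=s(m)+4$ and
\begin{equation*}
	\begin{array}{c|cccccccc}
	m & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
	s(m) & 1 & 2 & 3 & 3 & 4 & 4 & 4 & 4
	\end{array}
\end{equation*}
Set $z_0=p^{-N/2}$ and $z_1=p^{-N/2-s}$, and let
\begin{equation*}
	g_{\lambda}=P_{\lambda}(z_0), \qquad h_{\lambda}=P_{\lambda}(z_1) \qquad (\lambda\in\Lambda_N).
\end{equation*}
By \eqref{table} and $\beta_1=p^{1/2}$, we have $\beta_Nz_0=p^{-d}$ for an integer $d\geqslant 0$.
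Hence, for $\lambda=(a,b)$, we have $g_{\lambda}>0$ if $a\leqslant d$, and $g_{\lambda}=0$ otherwise.
The same holds for $h_{\lambda}$ with $d+s$ in place of $d$.
Let $R_{\lambda}=0$ if $a>d$, and let
\begin{equation}\label{ratio}
	R_{\lambda}=\frac{g_{\lambda}}{h_{\lambda}}=\prod_{i=0}^{a-1}\frac{1-\beta_Np^iz_0}{1-\beta_Np^iz_1}\,\prod_{i=0}^{b-1}\frac{1+\alpha_Np^iz_0}{1+\alpha_Np^iz_1}
\end{equation}
if $a\leqslant d$.
The factors of the first product lie between zero and one, and those of the second exceed one.
Therefore $R_{\lambda}$ is non-increasing along $\Lambda_N$.
Let
\begin{equation*}
	B=\sum_{\lambda\in\Lambda_N}\omega_{\lambda}\sqrt{g_{\lambda}h_{\lambda}}.
\end{equation*}

We first construct a cloner.
Let $\mu_0=(0,n)\in\Lambda_m$.
The $q$-binomial theorem gives
\begin{equation}\label{top eigenvalue}
	P_{\mu_0,j}^{(m)}=v_j\,(\alpha_m/p^2)^j, \qquad \text{and so} \qquad p^{-jM/2}P_{\mu_0,j}^{(m)}=v_jz_1^j.
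\end{equation}
The complex conjugate of $E_{\mu_0}^{(m)}/\omega_{\mu_0}^{(m)}$ is positive semidefinite with unit diagonal, so it is the Gram matrix of unit vectors $r_x$ $(x\in X)$ in an auxiliary space.
For $m=1$, we may simply take $r_x=\overline{x}$.
Define linear maps $\Psi$ and $\Xi$ on the standard basis of $\mathbb{C}^X$ by
\begin{equation*}
	\Psi\mathbf{e}_x=x^{\otimes N}, \qquad \Xi\mathbf{e}_x=x^{\otimes M}\otimes r_x.
\end{equation*}
By \eqref{entries} and \eqref{top eigenvalue}, the Gram matrix of the $x^{\otimes M}\otimes r_x$ is $A^{(N)}(z_1)$.
Hence
\begin{equation*}
	\Psi^*\Psi=\sum_{\lambda}g_{\lambda}E_{\lambda}, \qquad \Xi^*\Xi=\sum_{\lambda}h_{\lambda}E_{\lambda}.
\end{equation*}
Let
\begin{equation}\label{isometry}
	V=\Xi\Biggl(\sum_{g_{\lambda}>0}\frac{E_{\lambda}}{\sqrt{g_{\lambda}h_{\lambda}}}\Biggr)\Psi^*.
\end{equation}
Then $V^*V=\Psi\bigl(\sum_{g_{\lambda}>0}g_{\lambda}^{-1}E_{\lambda}\bigr)\Psi^*$ is the projection onto the range of $\Psi$.
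So $V$ is an isometry on this range, which contains all the possible inputs.

\begin{theorem}\label{exact fidelity}
For every prime $p$, every $n\geqslant 1$, and all $M>N\geqslant 1$, we have
\begin{equation*}
	F(N,M)=\Biggl(\sum_{\lambda\in\Lambda_N}\omega_{\lambda}^{(N)}\sqrt{P_{\lambda}^{(N)}\bigl(p^{-N/2}\bigr)\,P_{\lambda}^{(N)}\bigl(p^{-N/2-s}\bigr)}\Biggr)^2,
\end{equation*}
where $s=s(M-N)$ is given by \eqref{s}.
An optimal cloner is obtained by applying \eqref{isometry} and discarding the auxiliary space.
The optimal fidelity on average over $X$ has the same value.
\end{theorem}

\begin{proof}
We have to show that $F=B^2$.
For every $x\in X$,
\begin{equation*}
	\bra{x^{\otimes M}\otimes r_x}V\ket{x^{\otimes N}}=(\Xi^*V\Psi)(x,x)=B.
\end{equation*}
Hence the stated cloner, extended arbitrarily outside the range of $\Psi$, has fidelity at least $B^2$ on every $x$.

For the converse, we construct a solution of the dual semidefinite program (cf.~\cite{AD}) and verify the bound directly.
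The range of $\Psi$ is the orthogonal sum of the spaces $\Psi E_{\lambda}\mathbb{C}^X$ with $g_{\lambda}>0$, whose dimensions are $|X|\omega_{\lambda}$.
Let $Y$ be the operator on this range which acts as $\sqrt{g_{\lambda}h_{\lambda}}$ on $\Psi E_{\lambda}\mathbb{C}^X$.
Then $\tr Y=|X|B$, and the vectors $t_x=Y^{-1/2}x^{\otimes N}$ have Gram matrix $\sum_{\lambda}\sqrt{R_{\lambda}}\,E_{\lambda}$.
Let $W$ be the Gram matrix of the operators $O_x=\ket{x^{\otimes M}}\bra{t_x}$ for the Hilbert--Schmidt inner product, i.e.,
\begin{equation*}
	W(x,y)=\ip{x}{y}^M\,\overline{\ip{t_x}{t_y}}.
\end{equation*}
Consider any channel, with Kraus operators $K_l$.
We have $\bra{x^{\otimes M}}K_l\ket{x^{\otimes N}}=\tr(O_x^*K_lY^{1/2})$.
Therefore the average fidelity of the channel is
\begin{equation}\label{dual bound}
	\frac{1}{|X|}\sum_l\sum_{x\in X}\bigl|\tr(O_x^*K_lY^{1/2})\bigr|^2\leqslant\frac{\|W\|}{|X|}\sum_l\tr(K_lYK_l^*)=\|W\|\,B.
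\end{equation}

It remains to find $\|W\|$.
The matrix $W$ vanishes on the orthogonal pairs, so \eqref{entries} gives
\begin{equation*}
	W=\sum_{j=0}^np^{-jM/2}\Biggl(\sum_{\lambda\in\Lambda_N}\sqrt{R_{\lambda}}\,\omega_{\lambda}\frac{P_{\lambda,j}}{v_j}\Biggr)A_j^{(m)}.
\end{equation*}
By Theorem \ref{spectrum} with $k=m$, its eigenvalues are the numbers $L\bigl(P_{\mu}^{(m)}(p^{-M/2}z)\bigr)$ $(\mu\in\Lambda_m)$, where $L$ is the functional of Proposition \ref{monotonicity} with $\phi(\lambda)=\sqrt{R_{\lambda}}$.
This $\phi$ is non-increasing, so the largest eigenvalue occurs at $\mu_0$.
As $W$ is positive semidefinite, \eqref{top eigenvalue} yields
\begin{equation*}
	\|W\|=\sum_{\lambda}\sqrt{R_{\lambda}}\,\omega_{\lambda}P_{\lambda}(z_1)=B.
\end{equation*}
By \eqref{dual bound}, the average fidelity, and hence also the worst-case fidelity, is at most $B^2$.
\end{proof}

Next we locate the threshold.
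The figure of merit in \cite{BCM} is the trace distance, so we also consider
\begin{equation*}
	\varepsilon(N,M)=\min_{\Phi}\,\max_{x\in X}\ \frac{1}{2}\,\bigl\|\Phi\bigl(\ket{x}\bra{x}^{\otimes N}\bigr)-\ket{x}\bra{x}^{\otimes M}\bigr\|_1.
\end{equation*}

\begin{theorem}\label{threshold}
Let $u=p^{2-N}[n]$.
For all $M>N\geqslant 1$, we have
\begin{equation*}
	F(N,M)\leqslant\frac{128}{u}, \qquad \frac{u}{64+2u}\leqslant 1-F(N,M)\leqslant\varepsilon(N,M)\leqslant e^u-1.
\end{equation*}
In particular, for $0<\delta\leqslant 1/2$ and $m\geqslant 1$, the least $N$ with $\varepsilon(N,N+m)\leqslant\delta$ satisfies
\begin{equation*}
	n+\log_p(1/\delta)-9\leqslant N\leqslant n+\log_p(1/\delta)+4,
\end{equation*}
and so does the least $N$ with $1-F(N,N+m)\leqslant\delta$.
\end{theorem}

\begin{proof}
For $i=0,1$, let $\pi_i$ be the probability distribution $\pi_i(\lambda)=\omega_{\lambda}P_{\lambda}(z_i)$ on $\Lambda_N$.
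Then $B=\sum_{\lambda}\sqrt{\pi_0(\lambda)\pi_1(\lambda)}$.
Under $\pi_i$, the mean of $\theta_{\lambda}$ is $\tau(A_1A^{(N)}(z_i))=v_1z_i$.
By Lemma \ref{local count}, the second moment is
\begin{equation*}
	\tau\bigl(A_1^2A^{(N)}(z_i)\bigr)=v_1+\sigma_Nv_1z_i+[2]v_2z_i^2.
\end{equation*}
Since $[2]v_2=v_1(v_1-p^2)$, the variance is $v_1(1+\sigma_Nz_i-p^2z_i^2)$.
This is at most $2v_1$.
Indeed, \eqref{table} gives $\sigma_Nz_i\leqslant 1$ unless $N=1$ and $i=0$, in which case $\sigma_1z_0=p-1<p^2z_0^2$.
Let $\Delta=v_1(z_0-z_1)$ be the difference of the two means, and let $c$ be their midpoint.
Since $z_1\leqslant z_0/2$ and $u=v_1z_0^2$, we have $\Delta^2\geqslant v_1u/4$.

By Chebyshev's inequality, both $\pi_0(\theta<c)$ and $\pi_1(\theta\geqslant c)$ are at most $8v_1/\Delta^2\leqslant 32/u$.
Splitting the sum $B$ accordingly and using the Cauchy--Schwarz inequality, we find $B\leqslant 2\sqrt{32/u}$.
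Thus $F\leqslant 128/u$.
Similarly, from $\Delta=\sum(\theta-c)(\sqrt{\pi_0}-\sqrt{\pi_1})(\sqrt{\pi_0}+\sqrt{\pi_1})$ we obtain
\begin{equation*}
	\Delta^2\leqslant 2(1-B)\cdot 2\sum(\theta-c)^2(\pi_0+\pi_1)\leqslant(1-B)(16v_1+2\Delta^2).
\end{equation*}
Hence $1-F\geqslant 1-B\geqslant u/(64+2u)$.
The inequality $1-F\leqslant\varepsilon$ follows by measuring the projection onto $x^{\otimes M}$.

For the last inequality, we use the square-root measurement \cite{HW}, whose vectors are $\Psi\bigl(\sum_{g_{\lambda}>0}g_{\lambda}^{-1/2}E_{\lambda}\bigr)\mathbf{e}_x$.
It identifies every $x$ with probability $\bigl(\sum_{\lambda}\omega_{\lambda}\sqrt{g_{\lambda}}\bigr)^2$.
We have $\sum_{\lambda}\omega_{\lambda}g_{\lambda}=1$ and
\begin{equation*}
	\sum_{\lambda}\omega_{\lambda}g_{\lambda}^2=\sum_jv_jp^{-jN}=\prod_{i=0}^{n-1}(1+p^{2+i-N})\leqslant e^u.
\end{equation*}
Since $\sqrt{g}\geqslant(3g-g^2)/2$ for $g\geqslant 0$, the measurement fails with probability at most $e^u-1$.
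Preparing $M$ copies of its outcome shows that $\varepsilon\leqslant e^u-1$.

Finally, note that $p^{n+1-N}\leqslant u\leqslant 2p^{n+1-N}$.
Suppose that $1-F\leqslant\delta$.
Then $u\leqslant 128\delta$ if $\delta\leqslant 1/4$, and $u\leqslant 256$ in any case.
So $u\leqslant 2^{10}\delta$, which gives the lower bound on $N$.
If $N\geqslant n+\log_p(1/\delta)+3$, then $u\leqslant\delta/2$ and $e^u-1\leqslant\delta$.
This gives the upper bound.
\end{proof}

\begin{remark}
Theorem \ref{exact fidelity} shows that $F(N,M)$ depends on $M$ only through $s(M-N)$, which explains the equalities for qubits in the introduction.
The integer $s$ also governs the decay far below the threshold.
Fix $p,N$, and $M$, and let $n\to\infty$.
The second product in \eqref{ratio} telescopes, so $R_{\lambda}=\Theta(p^{sn})$ uniformly on the support of $\pi_0$.
Since $B=\sum_{g_{\lambda}>0}\pi_0(\lambda)R_{\lambda}^{-1/2}$, we obtain $F(N,M)=\Theta(p^{-sn})$.
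\end{remark}

\begin{remark}
The formula can be compared with known values.
For $N=1$, only $\lambda=(0,n)$ contributes, and
\begin{equation*}
	F(1,M)=\prod_{i=1}^{s}\frac{1+p^{1-i}}{1+p^{n+1-i}}.
\end{equation*}
In particular, $F(1,2)=2/(p^n+1)$, which is Werner's value for arbitrary pure states.
For one qubit, $F(2,3)=3/4$ also agrees with \cite{Werner}, whereas $F(3,4)=5/6$ exceeds Werner's $4/5$.
As $M\to\infty$, we have $h_{\lambda}\to 1$, so $F(N,M)$ tends to the success probability of the square-root measurement.
For qubits, this is the identification probability studied by Hayashi and Lu \cite{HL}.
\end{remark}

\end{document}
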